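\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,parskip,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pe}{\mathbb{P}_{\eps}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
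\newtheorem{parameters}[thm]{Parameters}

\title{\scshape Bernoulli percolation on the visible lattice points and on the random coprime colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that Bernoulli site percolation on the coprime pairs in $\Z^2$ has critical probability strictly less than one. The same holds inside every sector and on the random coprime colouring, where the infinite cluster is unique. This strengthens percolation results of Vardi, of Martineau, and of Le~Fourn, Liu and Martineau, and shows that the Ising model on these graphs has a phase transition.

\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 11N36, 82B43}
\end{abstract}

\section{Setting, results and discussion}

The lattice points that are visible from the origin are known to percolate, but the known infinite paths use longer and longer straight lines, and random deletion at any positive rate destroys those. We ask whether percolation survives such a deletion. Our main result, Theorem~\ref{thm:visible} in Section~\ref{subsec:visible}, says that it does. Section~\ref{subsec:colouring} treats the stationary version of the model, and Section~\ref{subsec:spins} gives a consequence for spin systems.

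\subsection{Percolation on the visible points}\label{subsec:visible}

We equip $\Z^2$ with its nearest-neighbour edges and consider the set of \emph{visible points}
\[
  \cV=\{(x,y)\in\Z^2\colon \gcd(x,y)=1\}=\Z^2\setminus\bigcup_p p\Z^2 .
\]
Except in the symbol $p_c$, the letter $p$ always denotes a prime.

\begin{definition}[Bernoulli percolation on a subset of $\Z^2$]
Under $\Pe$, every site of $\Z^2$ is \emph{deleted} independently with probability $\eps$. Given $S\subset\Z^2$, a site is \emph{open} if it lies in $S$ and is not deleted. We say that $S$ \emph{percolates} at $\eps$ if there is $\Pe$-almost surely an infinite connected set of open sites, and put $p_c(S)=\inf\{1-\eps\colon S\text{ percolates at }\eps\}$.
\end{definition}

\begin{thm}[Percolation on the visible points]\label{thm:visible}
There exists $\eps_0>0$ such that, for all $\eps\le\eps_0$ and all $0<\alpha<\beta$, the set
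\[
  \cV\cap\{(x,y)\colon \alpha x<y<\beta x\}
\]
percolates at $\eps$. In particular, $0<p_c(\cV)<1$.
\end{thm}

The lower bound is immediate from $p_c(\cV)\ge p_c(\Z^2)$. Two features of $\cV$ make the upper bound delicate. First, the proportion of visible points in column $x$ is $\varphi(x)/|x|$, which can be arbitrarily small. Every infinite path must therefore cross lines that are almost completely blocked. Secondly, the infinite component contains arbitrarily long corridors of width one. To see this, take distinct odd primes $p_1,p_1',\dots,p_n,p_n'$ and $x>0$ with $p_mp_m'\mid x+m$ for all $m$. By Dirichlet's theorem there is a prime $y>x+n$ with $p_m\mid y+1$ and $p_m'\mid y-1$ for all $m$. Row $y$ joins the sites $(x+m,y)$ to the visible column $\{1\}\times\Z$, whereas all sites $(x+m,y\pm1)$ are invisible.

\subsection{Related work and outlook}

Percolation on $\cV$ was first studied by Vardi~\cite{Vardi}. He proved that the infinite component has a positive asymptotic density, using rows and columns without small prime factors. The local limit of $\cV$ around a uniformly chosen point was identified by Pleasants and Huck~\cite{PH} and by Martineau~\cite{Martineau}, who deduced from Vardi's theorem that the limit has a unique infinite component. Le~Fourn, Liu and Martineau~\cite{LLM} gave a direct proof by crossing rectangles along straight lines, and extended the result to other lattices. They also point out that the model is not mixing, is neither insertion nor deletion tolerant, and violates the FKG inequality. All of this concerns the case $\eps=0$. Whether $p_c<1$ is the first question one asks about percolation on a given graph~\cite{BS}. We have not seen it recorded in print for these two graphs, and to our knowledge it was open for both.

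The general criteria for $p_c<1$ do not apply to the infinite component of $\cV$. Kozma's theorem for planar graphs~\cite{Kozma} and the theorem of Duminil-Copin, Goswami, Raoufi, Severo and Yadin~\cite{DGRSY} need a uniform isoperimetric inequality, which the corridors rule out. The criterion of Easo, Severo and Tassion~\cite{EST} needs transience.

The closest probabilistic models are the randomly stretched lattices of Jonasson, Mossel and Peres~\cite{JMP}, in which whole columns are weakened. Percolation in the plane was established by Hoffman~\cite{Hoffman} and by Hil\'ario, S\'a, Sanchis and Teixeira~\cite{HSST}; see~\cite{KSV} for an oriented model. From~\cite{HSST} we take the basic multiscale strategy. A bad region is crossed along a straight line, the small success probability is offset by many independent trials, and the pieces are joined using planarity and positive correlation. In those models distant columns decorrelate, so that bad blocks are isolated. This fails here, since each prime repeats its obstacles forever. We therefore make no attempt to control where the bad columns are. Instead, we construct horizontal strips that can be crossed for \emph{every} position of the columns, and we use sieve methods to find them.

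Several questions remain open. The value of $\eps_0$ given by the proof is extremely small. We obtain uniqueness and positive density of the infinite cluster only in the stationary model, and it would be interesting to have Vardi's density theorem for $\cV$ with $\eps>0$. We also do not know whether the two models have the same critical probability.

\subsection{The random coprime colouring}\label{subsec:colouring}

We call a sequence $b=(b_p)_p$ with $b_p\in\Z/p\Z$ a sequence of \emph{phases}.

\begin{definition}[Random coprime colouring~\cite{PH,Martineau}]
Given column phases $a$ and row phases $b$, the prime $p$ \emph{blocks} the site $(x,y)$ if $x\equiv a_p$ and $y\equiv b_p$ modulo $p$. Under $\PP$, all $a_p$ and $b_p$ are independent and uniform. We write $\cW$ for the set of sites that are blocked by no prime.
\end{definition}

The choice $a=b=0$ gives $\cV$. The next result contains the planar case of~\cite[Thm.~1.1]{LLM} as the special case $\eps=0$.

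\begin{thm}[Percolation on the random coprime colouring]\label{thm:colouring}
Let $\eps\le\eps_0$. For $\PP$-almost every $\cW$, the following holds $\Pe$-almost surely: every finite set is surrounded by an open circuit, and there is exactly one infinite open cluster. The origin belongs to this cluster with positive probability under $\PP\otimes\Pe$.
\end{thm}

\subsection{Spin systems}\label{subsec:spins}

\begin{cor}[Phase transition for the Ising model]\label{cor:ising}
At all sufficiently low temperatures, the ferromagnetic nearest-neighbour Ising model without external field has more than one Gibbs measure on $\cV$, and on $\PP$-almost every $\cW$.
\end{cor}

\section{Proofs}

We first derive Corollary~\ref{cor:ising}. Section~\ref{subsec:strips} contains the multiscale construction for random phases, and Section~\ref{subsec:integers} transfers it to the integers. The two theorems are proved in Section~\ref{subsec:main}.

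\subsection{Phase transition for the Ising model}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
By Theorems~\ref{thm:visible} and~\ref{thm:colouring}, each of the two graphs has a connected component with $p_c<1$. H\"aggstr\"om~\cite{Haggstrom} proved that, on an infinite connected graph of bounded degree, $p_c<1$ for site percolation is equivalent to non-uniqueness for the Ising model at low temperature. Taking the product with any Gibbs measure on the other components gives the claim.
\end{proof}

\subsection{Percolation in sieved strips}\label{subsec:strips}

The construction adds the primes in groups. Suppose that we have a thin strip which is easy to cross in the presence of the small primes. A larger prime places at most one obstacle in a long window of this strip. We pass these obstacles through a much thinner substrip that the larger primes avoid. Such a pair of strips is called a \emph{gate}. Gates are rare, but a sufficiently thick strip contains many of them. Running them in parallel makes the thick strip easy to cross in the presence of the larger primes as well.

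\subsubsection{Strips, scales and good intervals}

Throughout, $\eps\in(0,1/2]$ and all intervals are finite intervals of integers. Given row phases $b$, the prime $p$ \emph{hits} row $y$ if $y\equiv b_p \pmod p$, and it hits an interval if it hits one of its rows. A \emph{strip} is a triple $(J,\cP,b)$ consisting of an interval, a finite set of primes and row phases. Given also column phases $a$, a site is now called open if it is neither deleted nor blocked by a prime in $\cP$. We write $\LR(I\times J)$ and $\BT(I\times J)$ for the events that $I\times J$ contains an open left-right, respectively bottom-top, crossing.

\begin{definition}[Reliable strips]
The strip $(J,\cP,b)$ is \emph{$\eta$-reliable} if
\[
  \Pe\big(\LR(I\times J)^c\big)\le\eta|I|
  \qquad\text{for all intervals $I$ and all column phases $a$.}
\]
\end{definition}

We use three elementary facts.
\begin{enumerate}[(R1)]
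\item Removing primes from $\cP$ preserves $\eta$-reliability.
\item If some row of $J$ is hit by no prime in $\cP$, then the strip is $\eps$-reliable. Conversely, an $\eta$-reliable strip with $\eta<1$ has such a row, as one sees by taking $a=0$ and $I=\{0\}$.
\item Suppose that $\LR(I_m\times J)$ occurs for $m=1,\dots,n$, and that each $I_m\cap I_{m+1}$ contains an interval $I'$ for which $\BT(I'\times J)$ occurs. Then $\LR\big((I_1\cup\dots\cup I_n)\times J\big)$ occurs, by planarity.
\end{enumerate}

\begin{parameters}\label{par}
For $k\ge1$ we set
\[
  t_k=2^{2^k},\qquad z_k=\exp\big(\exp(2^{k/2})\big),\qquad \eta_k=\exp\big(-t_k^{1/4}\big),\qquad G_k=t_{20k}.
\]
These are the thickness of a strip at scale $k$, the bound on its primes, its failure rate, and the spacing of its vertical connections. Scale $k$ is built from the two lower scales
\[
  i=i(k)=\lceil3\log_2k\rceil\qquad\text{and}\qquad j=j(k)=\lceil3\log_2 i\rceil .
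\]
\end{parameters}

The phrase ``$k$ is large'' means that $k$ exceeds an absolute constant, which does not depend on $\eps$. For large $k$ we have $j<i<k$. Moreover, $k^3\le2^i\le2k^3$ and $i^3\le2^j\le2i^3$, which gives
\begin{equation}\label{eq:P1}
  \eta_i+z_i^{-1}\le G_k^{-10},\qquad \eta_j+z_j^{-1}\le G_i^{-10},\qquad t_i\ge2^{k^3},
\end{equation}
and, as $k\to\infty$,
\begin{equation}\label{eq:P2}
  \max\{t_j,\;G_j,\;\log z_j,\;\log t_i,\;\log\log z_i\}\le2^{o(k)} .
\end{equation}

\begin{definition}[Good intervals]
Given $b$, an interval $J$ of length $t_k$ is \emph{$k$-good} if at most $t_k^2$ primes $p\le z_k$ hit $J$ and the strip $(J,\{p\le z_k\},b)$ is $\eta_k$-reliable. We say that \emph{$k$-good intervals exist} if this happens for some $J$ and $b$.
\end{definition}

\begin{definition}[Gates]
Let $b$ be given and let $\cP$ be a finite set of primes containing all $p\le z_i$. Let $J$ be an interval of length $t_i$, and let $D$ consist of its first $t_j$ rows. We call $J$ a \emph{$k$-gate} if
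\begin{enumerate}[(a)]
\item $J$ is $i$-good and $D$ is $j$-good,
\item no prime in $(z_j,z_i]$ hits $D$,
\item among the primes in $\cP$ larger than $z_i$, at most $t_i^2$ hit $J$ and at most $2^{2k/3}$ hit $D$, and
\item some row of $D$ is hit by no prime in $\cP$.
\end{enumerate}
\end{definition}

The next two statements are the core of the construction. The first one holds for arbitrary phases.

\begin{lemma}[Many gates make a strip reliable]\label{lem:gates}
Let $k$ be large and assume that $m$-good intervals exist for all $m<k$. Let $(J^*,\cP,b)$ be a strip with $|J^*|=t_k$ and $\cP\supset\{p\le z_i\}$. If at most $t_k^2$ primes in $\cP$ hit $J^*$, and $J^*$ contains at least $t_k^{1/2}$ disjoint $k$-gates, then the strip is $\eta_k$-reliable.
\end{lemma}

\begin{proposition}[Probability of good intervals]\label{prop:good}
There exist $\eps_0\in(0,1/2]$ and $k_*\ge1$ such that the following holds for $\eps=\eps_0$. For every $m\ge1$, $m$-good intervals exist. Moreover, the events
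\[
  E_k(y)=\{[y,y+t_m)\text{ is $m$-good for all }k_*\le m\le k\}
\]
satisfy $\PP(E_k(y))\ge9/10$ for all $k\ge k_*$ and $y\in\Z$.
\end{proposition}

\subsubsection{Sieve estimates}

We write $\omega(d)$ for the number of distinct prime factors of $d$. We use Mertens' estimates in the form
\[
  \sum_{p\le x}\frac1p\le2\log\log x,\qquad \sum_{p\le x}\frac{\log p}{p}\le2\log x,\qquad \prod_{p\le x}\Big(1-\frac1p\Big)\ge\frac1{2\log x}
\]
for large $x$, together with three further classical results.
\begin{enumerate}[(S1)]
\item \emph{Variance of reduced residues}~\cite{HS}, see also~\cite{MV86}. If $y$ is uniform modulo $q$, then the number of integers in $[y,y+t)$ coprime to $q$ has variance at most its mean $t\varphi(q)/q$.
\item \emph{Large sieve}~\cite{MV73}. Consider a subset of $M$ consecutive integers that avoids $w(p)<p$ residue classes modulo each $p\le M^{1/2}$. Its size is at most
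\[
  2M\Big/\sum_{d\le M^{1/2}}\mu^2(d)\prod_{p\mid d}\frac{w(p)}{p-w(p)} .
\]
We combine this with the standard bound $\sum_{d\le x,\,\gcd(d,q)=1}\mu^2(d)/\varphi(d)\ge(\varphi(q)/q)\log x$.
\item \emph{Bombieri--Vinogradov theorem}~\cite[Ch.~17]{IK}. For every $A>0$,
\[
  \sum_{d\le x^{1/3}}\ \max_{\gcd(c,d)=1}\Big|\pi(x;d,c)-\frac{\operatorname{li}(x)}{\varphi(d)}\Big|=O_A\big(x(\log x)^{-A}\big).
\]
\end{enumerate}
We also need Brun's pure sieve in a form that is uniform in the number of removed classes.

\begin{lemma}[Brun's pure sieve]\label{lem:brun}
Let $\cA$ be a finite set and $\cQ$ a finite set of primes. For $p\in\cQ$, let $\cA_p\subset\cA$ and $g(p)\in[0,1/2]$. Let $X>0$ and $\Lambda\ge\max\{1,\sum_{p\in\cQ}g(p)\}$. For products $d$ of distinct primes in $\cQ$, put $r_d=|\bigcap_{p\mid d}\cA_p|-X\prod_{p\mid d}g(p)$, where the empty intersection is $\cA$. Then
\[
  \Big|\cA\setminus\bigcup_{p\in\cQ}\cA_p\Big|\ge\frac X2\prod_{p\in\cQ}(1-g(p))-\sum_{\omega(d)\le10\Lambda}|r_d| ,
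\]
and the product is at least $\e^{-2\Lambda}$.
\end{lemma}

\begin{proof}
The last claim follows from $1-g\ge\e^{-2g}$ on $[0,1/2]$. Choose an odd integer $h\in[8\Lambda,10\Lambda]$. By the Bonferroni inequalities, the left-hand side is at least
\[
  X\sum_{\omega(d)\le h}\mu(d)\prod_{p\mid d}g(p)-\sum_{\omega(d)\le h}|r_d| .
\]
By the same inequalities at order $h+1$, the first sum is at least $\prod_p(1-g(p))-\Lambda^{h+1}/(h+1)!$. Finally, $\Lambda^{h+1}/(h+1)!\le(\e/8)^{8\Lambda}\le\e^{-2\Lambda}/2$.
\end{proof}

\subsubsection{Probability of crossing events}

We first show that vertical connections are available whatever the column phases are. The idea is to find a block of columns that copies a thin good interval.

\begin{lemma}[Vertical connectors]\label{lem:connector}
Let $k$ be large and assume that $m$-good intervals exist for $m=\lceil\log_2k\rceil+3$. Let $(J,\cP,b)$ be a strip with $|J|=t_k$ that is hit by at most $t_k^2$ primes in $\cP$. Then, for all column phases $a$, every interval of length $G_k$ contains an interval $I'$ with
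\[
  \Pe\big(\BT(I'\times J)^c\big)\le t_k^{-3}.
\]
\end{lemma}

We call such an interval $I'$ a \emph{connector}.

\begin{proof}
Put $\sigma=t_m$. Then $2^{8k}\le\sigma\le2^{16k}$, $\eta_m\le t_k^{-4}$ and $z_m\ge2\sigma$. Choose phases $b^*$ for which $[0,\sigma)$ is $m$-good. We may assume that all primes in $\cP$ hit $J$, since the others block nothing in these rows. Let $\cQ=\{p\in\cP\colon p>2\sigma\}$ and $q=\prod_{p\le2\sigma}p\le16^\sigma$. We look for $x$ in the first half of the given interval such that
\begin{equation}\label{eq:copy}
  x\equiv a_p-b_p^*\pmod p\quad\text{for }p\le2\sigma,
  \qquad
  x+n\not\equiv a_p\pmod p\quad\text{for }p\in\cQ,\ 0\le n<\sigma .
\end{equation}
The first condition fixes $x$ modulo $q$. We apply Lemma~\ref{lem:brun} within this class, with $X=G_k/(2q)$, $g(p)=\sigma/p$ and $\Lambda=2^{k+1}\sigma$. This choice of $\Lambda$ is allowed because $\sum_{p\in\cQ}1/p\le\log(t_k^2+1)\le2^{k+1}$. Since $|r_d|\le\sigma^{\omega(d)}$, the number of solutions is at least
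\[
  \frac{G_k}{4q}\,\e^{-2\Lambda}-(1+\sigma t_k^2)^{10\Lambda}.
\]
This is positive, as $\log_2G_k=2^{20k}$ while $\log q$ and $\Lambda\log(1+\sigma t_k^2)$ are $O(2^{18k})$.

Let $I'=[x,x+\sigma)$ for a solution $x$ of~\eqref{eq:copy}. No prime in $\cQ$ blocks a site in these columns. For $p\le2\sigma$, we have $x+n\equiv a_p$ if and only if $n\equiv b^*_p$. After translating and exchanging the coordinates, $\BT(I'\times J)$ thus becomes a left-right crossing of length $t_k$ in the strip $([0,\sigma),\cP\setminus\cQ,b^*)$, with $b$ in the role of the column phases. By (R1), it fails with probability at most $\eta_mt_k\le t_k^{-3}$.
\end{proof}

Next, we pass a few additional obstacles by switching to a substrip.

\begin{lemma}[Bypassing obstacles]\label{lem:bypass}
Let $k$ be as in Lemma~\ref{lem:connector}. Let $(J,\cP,b)$ be a strip such that $J$ is $k$-good and $\cP\supset\{p\le z_k\}$, and let $D\subset J$ be an interval. Fix $a$ and an interval $I$. Suppose that at most $H$ columns of $I\times J$ contain a site blocked by a prime in $\cP$ larger than $z_k$. Then there is a family $\cU$ of subintervals of $I$, of total length at most $5HG_k$ and covering no column more than twice, such that
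\[
  \Pe(\LR(I\times J))\ge(1-\eta_k|I|)\,(1-t_k^{-3})^{2H}\prod_{U\in\cU}\Pe(\LR(U\times D)).
\]
\end{lemma}

\begin{proof}
Call the columns in the hypothesis \emph{marked}. If there are none, take $\cU=\emptyset$. Otherwise, the unmarked columns of $I$ form at most $H+1$ maximal intervals, and we call such an interval \emph{long} if it has at least $G_k$ columns. Removing the long intervals from $I$ leaves at most $H$ intervals, since each of them contains a marked column. Extend each of these by $G_k$ columns into every adjacent long interval, and let $\cU$ be the resulting family. No column is covered more than twice, and the total length is at most $H+2(H+1)G_k\le5HG_k$.

In each of the at most $2H$ extensions, choose a connector $I'$ for the strip $(J,\{p\le z_k\},b)$. Its columns are unmarked, so the larger primes do not affect it. Now consider the following events:
\begin{enumerate}[(i)]
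\item $I\times J$ has a left-right crossing when the primes larger than $z_k$ are ignored;
\item $\BT(I'\times J)$ occurs for every chosen connector $I'$;
\item $\LR(U\times D)$ occurs for every $U\in\cU$.
\end{enumerate}
The crossing in (i) contains an open left-right crossing of $I_0\times J$ for every long interval $I_0$. By (R3), the three events therefore imply $\LR(I\times J)$. All events involved are increasing in the set of undeleted sites, and the Harris inequality gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
Fix the column phases $a$.

\emph{Step 1: one gate.} Let $J\supset D$ be a $k$-gate and let $I$ be an interval of length $2t_kG_k$. We claim that
\begin{equation}\label{eq:onegate}
  \Pe(\LR(I\times J))\ge t_k^{-1/8}.
\end{equation}
By~\eqref{eq:P1} we have $|I|\le z_i$, so a prime larger than $z_i$ blocks sites in at most one column of $I$. By (a) and (c), Lemma~\ref{lem:bypass} applies at scale $i$ with $H=t_i^2$. Using~\eqref{eq:P1} again, we obtain
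\[
  \Pe(\LR(I\times J))\ge\frac12\prod_{U\in\cU}\Pe(\LR(U\times D)),
  \qquad\text{where}\qquad \sum_{U\in\cU}|U|\le5t_i^2G_i\le\frac1{2\eta_j}.
\]
Let $H_U$ be the number of columns of $U\times D$ that contain a site blocked by a prime in $\cP$ larger than $z_j$. By (b) and (c), $\sum_UH_U\le2\cdot2^{2k/3}$. We apply Lemma~\ref{lem:bypass} once more, now at scale $j$ to $U\times D$, with the single row from (d) as the substrip. That row is crossed over a length $\ell$ with probability $(1-\eps)^\ell\ge2^{-\ell}$. Hence
\[
  \Pe(\LR(U\times D))\ge(1-\eta_j|U|)\,2^{-7G_jH_U}.
\]
Altogether, $\Pe(\LR(I\times J))\ge\frac14\,2^{-14G_j2^{2k/3}}$. This proves~\eqref{eq:onegate}, because $G_j\le2^{o(k)}$ and $\log_2t_k=2^k$.

\emph{Step 2: many gates.} Now let $I$ be arbitrary. Cover it by consecutive blocks $I_0,\dots,I_n$ of length $t_kG_k$, with $1\le n\le|I|$. Disjoint gates are crossed independently. By~\eqref{eq:onegate}, the event $\LR((I_{m-1}\cup I_m)\times J^*)$ thus fails with probability at most
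\[
  \big(1-t_k^{-1/8}\big)^{t_k^{1/2}}\le\exp\big(-t_k^{3/8}\big).
\]
By Lemma~\ref{lem:connector}, each block contains $t_k$ disjoint connectors for $J^*$, and all of them fail with probability at most $2^{-t_k}$. By (R3),
\[
  \Pe\big(\LR(I\times J^*)^c\big)\le n\big(\exp(-t_k^{3/8})+2^{-t_k}\big)\le\eta_k|I|.\qedhere
\]
\end{proof}

\subsubsection{Probability of good intervals}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $k_0$ be a large constant, and put $k_*=j(k_0+1)$ and $\eps=\eps_0=\eta_{k_0}$. Note that $k_*\to\infty$ as $k_0\to\infty$. By stationarity it suffices to consider $E_k=E_k(0)$. For large $m$, Markov's inequality gives
\begin{equation}\label{eq:hits}
  \PP\big(\text{more than $t_m^2$ primes $p\le z_m$ hit }[0,t_m)\big)\le\frac1{t_m}\sum_{p\le z_m}\frac1p\le2^{-m-1}.
\end{equation}

\emph{Step 1: initial scales.} Let $m\le k_0$, so that $\eps\le\eta_m$. By (R2), the reliability condition holds as soon as one row is hit by no prime $p\le z_m$. In particular, $[0,t_m)$ is $m$-good when $b_p=-1$ for all $p$, so $m$-good intervals exist. For $m\ge k_*$, (S1) and Chebyshev's inequality show that all rows of $[0,t_m)$ are hit by primes $p\le z_m$ with probability at most $2(\log z_m)/t_m\le2^{-m-1}$. Together with~\eqref{eq:hits}, this gives $\PP(E_{k_0})\ge1-2^{1-k_*}$.

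We now let $k>k_0$, assume that $\PP(E_{k-1})>0$, and prove
\begin{equation}\label{eq:step}
  \PP(E_{k-1}\setminus E_k)\le7\cdot2^{-k}.
\end{equation}
By induction this yields $\PP(E_k)\ge1-2^{1-k_*}-7\cdot2^{-k_0}\ge9/10$, and hence the proposition. The assumption guarantees that $m$-good intervals exist for all $m<k$.

\emph{Step 2: the probability of a gate.} Abbreviate
\[
  T=t_k,\qquad t=t_i,\qquad s=t_j,\qquad z=z_j,\qquad J(y)=[y,y+t),\qquad D(y)=[y,y+s).
\]
We have $k_*\le j<i<k$ and, by~\eqref{eq:P1}, $z\ge t^{10}$ and $t\ge2^{k^3}$. Let $\cF$ be the $\sigma$-field generated by $(b_p)_{p\le z}$, and put $f(y)=\PP(E_i(y)\mid\cF)$. Define
\begin{align*}
  C(y)&=\{\text{no prime in $(z,z_k]$ hits }D(y)\},\\
  A(y)&=E_i(y)\cap C(y)\cap\{\text{at most $t^2$ primes in $(z_i,z_k]$ hit }J(y)\}.
\end{align*}
On $A(y)$, the interval $J(y)$ is a $k$-gate for $\cP=\{p\le z_k\}$; condition (d) follows from (R2) and $C(y)$. The event $C(y)$ is independent of $\cF$, and by~\eqref{eq:P2} its probability is
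\[
  \rho=\prod_{z<p\le z_k}\Big(1-\frac sp\Big)\ge\exp\big(-4s\,2^{k/2}\big)\ge T^{-1/4}.
\]

A prime $p\in(z,z_k]$ hits at most one row of $J(y)$. Its \emph{record} states which row it hits, and is empty if there is none. Given $\cF$, the events $E_i(y)$ and $A(y)$ depend only on the records. By (R1), both events are preserved when a record is replaced by the empty one.

Without conditioning, $p$ hits each row of $J(y)$ with probability $1/p$. Given $C(y)$, the records are still independent, and $p$ hits each row of $J(y)\setminus D(y)$ with probability $1/(p-s)$. We can therefore couple the two laws so that the conditioned record is empty or equal to the unconditioned one, except with probability $t\big(\frac1{p-s}-\frac1p\big)\le2st/p^2$. Summing over $p>z$ gives
\begin{equation}\label{eq:coupling}
  \PP(E_i(y)\mid\cF,C(y))\ge f(y)-2t^2/z .
\end{equation}
Given $C(y)$, the expected number of primes in $(z_i,z_k]$ that hit $J(y)$ is at most $4t\,2^{k/2}$. By Markov's inequality,
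\begin{equation}\label{eq:first}
  \PP(A(y)\mid\cF)\ge\rho\Big(f(y)-\frac{2t^2}z-\frac{4\cdot2^{k/2}}t\Big)\ge\rho\big(f(y)-2^{-k-1}\big).
\end{equation}

\emph{Step 3: two gates.} Let $y\ne y'$ belong to $\{0,t,\dots,T-t\}$. Call $p\in(z,z_k]$ \emph{exceptional} if it divides the difference of a row of $J(y)$ and a row of $J(y')$. There are fewer than $2t$ such differences, all non-zero and of absolute value less than $T$. Hence at most $2^{k+1}t$ primes are exceptional. Let $\tilde A(y)\supset A(y)$ be the event that $A(y)$ holds after the records of the exceptional primes have been emptied. The two events agree if no exceptional prime hits $J(y)$, so by independence
\[
  \PP(A(y)\mid\cF)\ge\big(1-2^{k+1}t^2/z\big)\,\PP(\tilde A(y)\mid\cF).
\]
The same holds for $y'$.

For a non-exceptional $p$, at most one of the indicators $\mathbf 1\{p\text{ hits }n\}$, $n\in J(y)\cup J(y')$, equals one. Such a family is negatively associated, and so is a union of independent such families~\cite{DR}. Given $\cF$, the events $\tilde A(y)$ and $\tilde A(y')$ are decreasing functions of disjoint sets of these indicators. They are therefore negatively correlated, and
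\begin{equation}\label{eq:second}
  \PP(A(y)\cap A(y')\mid\cF)\le(1+2^{-k})\,\PP(A(y)\mid\cF)\,\PP(A(y')\mid\cF).
\end{equation}

\emph{Step 4: counting gates.} Put $N=T/t$ and
\[
  X=\sum_{n=0}^{N-1}\mathbf 1_{A(nt)},\qquad M=\EE[X\mid\cF],\qquad \bar f_n=\frac1N\sum_{m=n}^{n+N-1}f(mt).
\]
On $\{\bar f_0\ge2^{-k}\}$, the bound~\eqref{eq:first} gives $M\ge2^{-k-1}N\rho\ge2T^{1/2}$. By~\eqref{eq:second}, the conditional variance of $X$ is at most $M+2^{-k}M^2$. Chebyshev's inequality yields
\begin{equation}\label{eq:cheb}
  \PP\big(X<T^{1/2},\ \bar f_0\ge2^{-k}\big)\le2T^{-1/2}+4\cdot2^{-k}\le5\cdot2^{-k}.
\end{equation}
It remains to treat small values of $\bar f_0$. The sequence $(f(nt))_n$ is stationary, so
\begin{equation}\label{eq:maximal}
  \PP\big(E_i,\ \bar f_0<2^{-k}\big)=\EE\Big[\frac1N\sum_{n=0}^{N-1}f(nt)\,\mathbf 1\{\bar f_n<2^{-k}\}\Big]\le2^{-k}.
\end{equation}
Indeed, if $n_0$ is the first index in $[0,N)$ with $\bar f_{n_0}<2^{-k}$, then the expression in square brackets is at most $\bar f_{n_0}$. If there is no such index, it vanishes.

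By Lemma~\ref{lem:gates}, $[0,T)$ is $k$-good if $X\ge T^{1/2}$ and at most $T^2$ primes $p\le z_k$ hit it. Since $E_{k-1}\subset E_i$, the estimates~\eqref{eq:hits}, \eqref{eq:cheb} and~\eqref{eq:maximal} imply~\eqref{eq:step}.
\end{proof}

\subsection{Reliable strips in the integers}\label{subsec:integers}

From now on $\eps=\eps_0$. We turn to the phases $b=0$, for which $p$ hits $y$ if and only if $p\mid y$. Rows near $Y$ can have prime factors almost as large as $Y$, and a sieve cannot remove all of these from a whole interval $D$. This is why a gate tolerates a few large primes on $D$. The row in condition (d) will be a prime.

\begin{proposition}[Reliable strips for the visible points]\label{prop:integers}
Let $\kappa\in(0,1)$. For all sufficiently large $Y$, there is an interval $J^*\subset[Y,(1+\kappa)Y]$ such that $(J^*,\{p<Y\},0)$ is $Y^{-3}$-reliable.
\end{proposition}

\begin{proof}
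Define $k$ by $z_k\le Y<z_{k+1}$. Put $L=\log Y$, $t=t_i$, $s=t_j$, $z=z_j$ and $Z=z_i$. Then
\[
  2^{k/2}\le\log L\le2^{(k+1)/2}.
\]
In particular, every quantity bounded by $\exp(2^{o(k)})$ is at most $L^{o(1)}$. By~\eqref{eq:P2}, this applies to $t$ and to $\log Z$.

Translation by $-y$ turns the phases $0$ into the phases $(-y\bmod p)_p$. We identify an event of the row phases with the set of integers $y$ for which these phases belong to it. Thus $y\in E_i$ means that $[y,y+t_m)$ is $m$-good for $b=0$ and all $k_*\le m\le i$.

For $n\in\{s,t\}$, an \emph{$n$-pattern} is an event $B$ that specifies $b_p$ for all $p\le2n$ and specifies, for each $p\in(2n,Z]$, which row of $[0,n)$ it hits, if any. Let $\cQ_B$ be the set of primes in $(2n,Z]$ that hit no row of $[0,n)$, and let $q_B$ be the product of all other primes up to $Z$. As a set of integers, $B$ consists of one class modulo $q_B$, from which $n$ classes modulo each $p\in\cQ_B$ are removed. Its probability is
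\[
  \PP(B)=\frac1{q_B}\prod_{p\in\cQ_B}\Big(1-\frac np\Big).
\]
The event $E_j$ is a disjoint union of $s$-patterns. The event $E_i$, and every $s$-pattern, is a disjoint union of $t$-patterns.

\emph{Step 1: choice of a pattern.} Let $C$ be the event that no prime in $(z,Z]$ hits $[0,s)$. It is independent of $E_j$. As $E_i$ depends only on primes up to $Z$, taking expectations in~\eqref{eq:coupling} gives $\PP(E_i\mid C)\ge\PP(E_i)-2t^2/z$. Hence
\[
  \PP(E_i^c\mid E_j\cap C)\le\frac{\PP(E_j)-\PP(E_i)+2t^2/z}{\PP(E_j)}=:\delta_k .
\]
The decreasing sequence $\PP(E_m)$ has a positive limit, so $\delta_k\to0$. By averaging, there is an $s$-pattern $B_0\subset E_j\cap C$ with
\begin{equation}\label{eq:pattern}
  \PP(B_0\setminus E_i)\le\delta_k\,\PP(B_0).
\end{equation}
Write $q_0=q_{B_0}$ and $\cQ_0=\cQ_{B_0}$. Since $B_0\subset E_j\cap C$, the modulus $q_0$ has at most $s^2+2s$ prime factors, all of them at most $z$. By~\eqref{eq:P2},
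\[
  q_0\le L^{o(1)}\qquad\text{and}\qquad \PP(B_0)\ge q_0^{-1}\exp(-4s\log\log Z)\ge L^{-o(1)}.
\]
By (R2), there is a row $r\in[0,s)$ that on $B_0$ is hit by no prime up to $Z$. We set
\[
  \cY=\Z\cap[Y,(1+\kappa/2)Y],\qquad \cY'=\{y\in\cY\colon y+r\text{ is prime}\},\qquad
  \Delta=\frac{|\cY|}L\prod_{p\le Z}\Big(1-\frac1p\Big)^{-1}.
\]

\emph{Step 2: many primes have this pattern.} We claim that
\begin{equation}\label{eq:lower}
  |\cY'\cap B_0|\ge\tfrac13\,\Delta\,\PP(B_0).
\end{equation}
Let $c$ be the class modulo $q_0$ prescribed by $B_0$. By the choice of $r$, we have $\gcd(c+r,q_0)=1$. Let $\cA$ be the set of primes in $r+\cY$ congruent to $c+r$ modulo $q_0$. For $p\in\cQ_0$, let $\cA_p$ consist of those congruent to $r-n$ modulo $p$ for some $n\in[0,s)\setminus\{r\}$. These are $s-1$ non-zero classes. The left-hand side of~\eqref{eq:lower} equals $|\cA\setminus\bigcup_p\cA_p|$.

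We apply Lemma~\ref{lem:brun} with
\[
  X=\frac1{\varphi(q_0)}\int_{Y+r}^{(1+\kappa/2)Y+r}\frac{\mathrm du}{\log u},\qquad g(p)=\frac{s-1}{p-1},\qquad \Lambda=2s\log\log Z\le2^{o(k)}.
\]
Since $1-g(p)=(1-s/p)/(1-1/p)$, the main term is $(\frac12+o(1))\Delta\PP(B_0)\ge YL^{-1-o(1)}$. Each remainder $r_d$ involves at most $s^{10\Lambda}\le L^{o(1)}$ reduced classes modulo $q_0d$, and $q_0d\le q_0Z^{10\Lambda}\le Y^{o(1)}$. By (S3), the remainders add up to $O(YL^{-5})$. This proves~\eqref{eq:lower}.

\emph{Step 3: an upper bound for finer patterns.} Let $B\subset B_0$ be a $t$-pattern in which at most $t^2$ primes up to $Z$ hit $[0,t)$. We claim that, uniformly in $B$,
\begin{equation}\label{eq:upper}
  |\cY'\cap B|\le17\,\Delta\,\PP(B).
\end{equation}
We have $q_B\le Z^{t^2+2t}\le Y^{o(1)}$. The elements of $\cY$ in the class prescribed by $B$ are of the form $c'+q_Bu$, where $u$ runs through $M=|\cY|/q_B+O(1)=Y^{1-o(1)}$ consecutive integers. If $c'+q_Bu\in\cY'\cap B$, then $u$ avoids $t$ classes modulo each $p\in\cQ_B$ and one class modulo each prime in $(Z,M^{1/2}]$. By (S2), $|\cY'\cap B|\le2M/(S_1S_2)$, where
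\[
  S_1=\sum_{\substack{d\le M^{1/4}\\ p\mid d\,\Rightarrow\,p\in\cQ_B}}\mu^2(d)\prod_{p\mid d}\frac t{p-t},
  \qquad
  S_2=\sum_{\substack{d\le M^{1/4}\\ p\mid d\,\Rightarrow\,p>Z}}\frac{\mu^2(d)}{\varphi(d)}\ge\frac{\log M}4\prod_{p\le Z}\Big(1-\frac1p\Big).
\]
To bound $S_1$, form a random product $d$ by including each $p\in\cQ_B$ independently with probability $t/p$. Then $S_1\prod_{p\in\cQ_B}(1-t/p)$ is the probability that $d\le M^{1/4}$. The mean of $\log d$ is at most $2t\log Z=o(L)$, so this probability is at least $1/2$. Hence $|\cY'\cap B|\le(16+o(1))\Delta\PP(B)$, which gives~\eqref{eq:upper}.

\emph{Step 4: counting gates.} Let $\mathcal E$ be the set of $y\in\cY$ for which some integer in $[y,y+t)$ has more than $2^{3k/5}$ distinct prime factors. Since $2^{\omega(n)}$ is at most the number of divisors of $n$,
\[
  |\mathcal E|\le t\,2^{-2^{3k/5}}\sum_{n\le2Y}2^{\omega(n)}=O(YL^{-5}).
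\]
If $y\in\cY\setminus\mathcal E$, then at most $t\,2^{3k/5}\le t^2$ primes hit $[y,y+t)$, and at most $s\,2^{3k/5}\le2^{2k/3}$ primes hit $[y,y+s)$. Put
\[
  \Gamma=(\cY'\cap B_0\cap E_i)\setminus\mathcal E .
\]
For $y\in\Gamma$, the interval $[y,y+t)$ is a $k$-gate for $\cP=\{p<Y\}$ and $b=0$. Indeed, (a) follows from $y\in E_i$, (b) from $y\in B_0$, and (c) from $y\notin\mathcal E$. Condition (d) holds because $y+r\ge Y$ is prime.

Every element of $\cY'\cap B_0$ that lies neither in $E_i$ nor in $\mathcal E$ belongs to a $t$-pattern $B\subset B_0\setminus E_i$ of the kind considered in Step 3. By~\eqref{eq:pattern}, \eqref{eq:lower} and~\eqref{eq:upper},
\[
  |\Gamma|\ge\big(\tfrac13-17\delta_k\big)\Delta\PP(B_0)-|\mathcal E|\ge YL^{-2}
\]
for large $Y$.

We have $t_k=Y^{o(1)}$, and both $t$ and $L$ are $t_k^{o(1)}$. Cover $\cY$ by at most $Y/t_k$ intervals of length $t_k$ inside $[Y,(1+\kappa)Y]$. One of them, say $J^*$, contains at least $t_kL^{-2}$ points of $\Gamma$. It therefore contains at least $t_k/(tL^2)-1\ge t_k^{1/2}$ disjoint $k$-gates. Each of its rows has at most $2L$ prime factors, so at most $2Lt_k\le t_k^2$ primes hit $J^*$. By Lemma~\ref{lem:gates} and Proposition~\ref{prop:good}, the strip $(J^*,\{p<Y\},0)$ is $\eta_k$-reliable. Finally, $\eta_k\le Y^{-3}$ since $t_k^{1/4}\ge3L$.
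\end{proof}

\subsection{Proof of main results}\label{subsec:main}

By monotonicity, it suffices to find the infinite clusters and the circuits for $\eps=\eps_0$. In both proofs, we join crossings of growing rectangles into a staircase, as in~\cite{HSST,LLM}.

\begin{proof}[Proof of Theorem~\ref{thm:visible}]
Choose an irrational $\theta\in(\alpha,\beta)$. Choose $\kappa\in(0,1)$ so small that $K=[\theta(1+\kappa)^{-2},\theta(1+\kappa)]$ lies in $(\alpha,\beta)$ and contains neither an integer nor the reciprocal of an integer. Put $X_n=(1+\kappa)^n$ and $Y_n=\theta X_n$, and consider the lattice rectangles
\[
  R_n=[X_n,X_{n+2}]\times[Y_n,Y_{n+1}]
  \qquad\text{and}\qquad
  R_n'=[X_{n+1},X_{n+2}]\times[Y_n,Y_{n+2}].
\]
All their points $(x,y)$ satisfy $y/x\in K$, and so lie in the sector.

Suppose that a prime $p\ge Y_n$ divides both coordinates of $(x,y)\in R_n$. Since $y<2Y_n$, we have $y=p$. Then $x/y$ is an integer, which is excluded. Thus a point of $R_n$ is visible if and only if no prime $p<Y_n$ blocks it for $a=b=0$. By Proposition~\ref{prop:integers}, $R_n$ has an open left-right crossing in $\cV$ except with probability $O(Y_n^{-2})$. Exchanging the coordinates, we obtain the same bound for a bottom-top crossing of $R_n'$.

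By the Borel--Cantelli lemma, almost surely all but finitely many of these crossings exist. The crossing of $R_n'$ meets the crossings of both $R_n$ and $R_{n+1}$, so their union contains an infinite open cluster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
We work under $\PP\otimes\Pe$. The probability that some prime $p>z_k$ blocks a site of $[-t_{k+1},t_{k+1}]^2$ is $O(t_{k+1}^2/z_k)$, which is summable in $k$. So is $\eta_kt_{k+1}$. By the Borel--Cantelli lemma, the following almost surely holds for all large $k$. For each of the intervals $J=[0,t_k)$, $[t_k,2t_k)$ and $[-2t_k,-t_k)$, if $J$ is $k$-good for $b$, then $[-t_{k+1},t_{k+1}]\times J$ has an open left-right crossing in $\cW$. The same is true for $a$ with the coordinates exchanged.

By Proposition~\ref{prop:good}, with probability at least $(9/10)^2$ the interval $[0,t_k)$ is $k$-good for both $a$ and $b$ and for all $k\ge k_*$. On this event, the horizontal crossing at scale $k$ meets the vertical crossing at scale $k+1$ for all large $k$, and vice versa. This produces an infinite open cluster.

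Next, for each $k\ge k_*$, the intervals $[t_k,2t_k)$ and $[-2t_k,-t_k)$ are both $k$-good for both $a$ and $b$ with probability at least $6/10$. With probability at least $6/10$, this therefore happens for infinitely many $k$. For large such $k$, the four crossings contain an open circuit around $[-t_k,t_k)^2$.

Hence each of the events ``there is an infinite open cluster'' and ``every finite set is surrounded by an open circuit'' has positive probability. Both are translation invariant. By the Chinese remainder theorem, translations act ergodically on the phases (see~\cite{Martineau}), and the deletion process is mixing. The joint law is thus ergodic, and both events have probability one.

For any $\eps\le\eps_0$, two infinite open clusters would meet a common open circuit, so the infinite cluster is unique. By stationarity, it contains the origin with positive probability.
\end{proof}

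\end{document}
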